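\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmi}{Theorem I}
\newtheorem*{thmii}{Theorem II}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Intersections of corkscrew domains]{Tangents, Lipschitz subdomains, and intersections of corkscrew domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzam proved that a set in $\R^{d+1}$ with the two-ball condition and $\sigma$-finite $\cH^d$-measure has tangents on a set of positive $\cH^d$-measure, and that exterior corkscrew domains with finite boundary measure contain Lipschitz subdomains sharing a big piece of the boundary. We derive both theorems from one observation: the exterior corkscrew condition survives arbitrary intersections. The shorter proofs also give an explicit lower bound for the measure of the tangent points and a Lipschitz constant that is polynomial in the measure of the boundary.
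\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A simple curve of $\sigma$-finite length has a tangent at each point of a set of positive length. This is a theorem of Cs\"ornyei and Wilson \cite{CW}, who also built surfaces of finite area with no tangent plane at all. (Tangents are meant in the pointwise sense of Definition \ref{d:tangent}.) Azzam \cite{Azz} found that the following separation property rules out such examples.

\begin{definition}
Let $C\geq 2$. A closed set $\Sigma\subseteq\R^{d+1}$ with more than one point satisfies the \emph{$C$-two-ball condition} if every ball centered on $\Sigma$ of radius $r<\diam\Sigma$ contains two balls of radius $r/C$ that lie in distinct components of $\Sigma^c$.
\end{definition}

Our main aim is a simple proof of his result \cite[Theorem I]{Azz}, which asserts that the measure below is positive. The explicit bound comes at no extra cost. Here $w_d$ is the volume of the unit ball of $\R^d$.

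\begin{thmi}
Let $\Sigma\subseteq\R^{d+1}$ satisfy the $C$-two-ball condition and have $\sigma$-finite $\cH^d$-measure. In every ball $B$ centered on $\Sigma$, the tangent points of $\Sigma$ have positive $\cH^d$-measure. If $B$ has radius $r<\diam\Sigma$, this measure is at least $w_d(r/C)^d$.
\end{thmi}

The second theorem of \cite{Azz} concerns quantitative rectifiability. A \emph{Semmes surface} is a set $\Sigma$ with the two-ball condition for which $\cH^d(\Sigma\cap B(\xi,r))$ is comparable to $r^d$ whenever $\xi\in\Sigma$ and $r<\diam\Sigma$. David \cite{Dav} proved that these sets contain big pieces of Lipschitz graphs. Further proofs and extensions are in \cite{DJ,DS,JKV,FOR}. David and Jerison \cite{DJ} obtained the graphs as boundaries of Lipschitz subdomains, and Badger \cite[Theorem 2.4]{Bad} showed that, for domains with corkscrews on both sides, their construction needs a measure bound in only one ball. Azzam gave a much shorter argument that uses exterior corkscrews and a single interior ball.

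As in \cite{Azz}, an \emph{$L$-Lipschitz domain} will mean the image under a similarity of
\[
\{(x,y)\in\R^d\times\R:\ |x|<1,\ -\sqrt{1-|x|^2}<y<f(x)\},
\]
where $f\geq0$ is $L$-Lipschitz and supported in the unit ball.

\begin{definition}
An open set $\Omega\subseteq\R^{d+1}$ is an \emph{exterior $C$-corkscrew domain} if $B(\xi,r)\setminus\Omega$ contains a ball of radius $r/C$ whenever $\xi\in\partial\Omega$ and $0<r<\diam\partial\Omega$.
\end{definition}

\begin{thmii}
Let $\Omega\subseteq\R^{d+1}$ be an exterior $C$-corkscrew domain and let $B$ be a ball centered on $\partial\Omega$ of radius $r<\diam\partial\Omega$. Suppose that $\cH^d(B\cap\partial\Omega)\leq Mr^d$ and that $B\cap\Omega$ contains a ball of radius $\rho r/C$, where $0<\rho\leq1\leq M<\infty$. Then there is an $L$-Lipschitz domain $\Omega'\subseteq B\cap\Omega$ with
\[
\cH^d(\partial\Omega'\cap\partial\Omega)\geq\psi(\rho r)^d,
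\qquad \psi=\frac{w_d}{2(6C)^d},
\qquad L\leq A\Big(\frac{M}{\rho^d}\Big)^{\beta},
\]
where $A$ and $\beta$ depend only on $d$ and $C$.
\end{thmii}

The statement in \cite{Azz} does not list $\rho$ among the parameters on which $L$ depends. This dependence is present in the proof given there, and Remark \ref{r:rho} shows that it cannot be dropped.\\

Both proofs study the set $V$ of vectors $v$ for which the segment $(\xi,\xi+v]$ lies in a given exterior corkscrew domain $\Omega$. The point is that
\[
V=\bigcap_{0<t\leq1}t^{-1}(\Omega-\xi),
\]
so $V$ has exterior corkscrews too, and hence $\partial V$ is a null set. In other words, at \emph{every} point $\xi$, almost every unobstructed segment lies inside an unobstructed cone. Fubini's theorem then selects one direction in which the exceptional points are negligible, and we project in that direction.

We keep two ideas from earlier work. Looking for isolated points of $\Sigma$ on lines is due to Cs\"ornyei and Wilson. Integrating over directions, and using corkscrew balls to block them, is due to Azzam. What changes is the passage from segments to cones. In \cite{Azz}, a Carleson packing estimate locates, for each point, a spherical cap in which the free directions are nearly dense, and a trigonometric lemma turns the cap into a cone. For Theorem I, the few lines of Lemma \ref{l:int} replace both steps. For Theorem II, the caps in \cite{Azz} vary with the point and are exponentially small in $M$, so one must also pigeonhole directions and positions, with a loss that depends on $M$. Our cones all have the same axis, and that step disappears. The two measurability lemmas of \cite{Azz} reduce to a sentence. Finally, we do not quote the structure theorem for contingents, but prove the easy case that we need.

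\section{Preliminaries}

Balls $B(x,r)$ are closed, $|\cdot|$ applied to a set is Lebesgue measure in $\R^{d+1}$, and $\cH^d$ is normalized to agree with Lebesgue measure on $\R^d$. For $v\neq0$, let $\pi_v$ be the orthogonal projection onto $v^\perp$. It does not increase $\cH^d$.

Besides the theorems of Fubini, Baire and Rademacher and the Lebesgue density theorem, we use one textbook fact \cite[Theorem 7.7]{Mat}: if $\cH^d(S)<\infty$ and $v\neq0$, then $S\cap\pi_v^{-1}(x)$ is finite for $\cH^d$-almost every $x\in v^\perp$.

If $U$ is open, $\Phi$ is continuous and $K$ is compact, then the set
\begin{equation}\label{e:borel}
\{p:\ \Phi(p,q)\in U\text{ for all }q\in K\}
\end{equation}
is open, so it is Borel when $K$ is merely $\sigma$-compact. This will justify our uses of Fubini's theorem.

Say that a set $U\subseteq\R^{d+1}$, open or not, \emph{has $C$-holes} if $B(w,\delta)\setminus U$ contains a ball of radius $\delta/C$ for all $w\in\partial U$ and $0<\delta\leq1$.

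\begin{lemma}\label{l:int}
If $V$ is the intersection of any family of sets with $C$-holes, then $V$ has $2C$-holes and $|\partial V|=0$.
\end{lemma}

\begin{proof}
Let $v\in\partial V$ and $0<\delta\leq 1$. The ball $B(v,\delta/2)$ meets $V$ and $V^c$, so it meets $U$ and $U^c$ for some $U$ in the family, and thus contains some $w\in\partial U$. Then $B(v,\delta)\setminus V\supseteq B(w,\delta/2)\setminus U$ contains a ball of radius $\delta/(2C)$. The interior of this ball misses $\partial V$, so $\partial V$ has no density points.
\end{proof}

For Theorem II only, we need the standard quantitative form of the fact that porous sets are null (compare \cite{MV}).

\begin{lemma}\label{l:por}
There is $\alpha=\alpha(d,C)>0$ such that, if $V$ has $2C$-holes, $Q$ is a cube of side $\ell\leq1$, and $0<\ve\leq\ell$, then
\[
|\{v\in Q:\dist(v,\partial V)\leq\ve\}|\leq2(\ve/\ell)^\alpha|Q|.
\]
\end{lemma}

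\begin{proof}
Some $p\in Q$ has $\dist(p,\partial V)\geq\ell/(8C)$. Indeed, either the center of $Q$ will do, or there is $w\in\partial V$ with $B(w,\ell/4)\subseteq Q$, and we take the center of a hole in that ball. Fix an integer $k>8C(\sqrt{d+1}+1)$ and cut $Q$ into $k^{d+1}$ equal cubes. One that contains $p$ is at distance more than $\ell/k$ from $\partial V$. Discard it and repeat in the others. After $m$ rounds, the remaining cubes cover the points of $Q$ within $k^{-m}\ell$ of $\partial V$ and have volume $k^{-\alpha m}|Q|$, where $k^{-\alpha}=1-k^{-d-1}\geq\frac12$. Now take the largest $m\geq 0$ with $\ve\leq k^{-m}\ell$.
\end{proof}

\section{Proof of Theorem I}

\begin{definition}\label{d:tangent}
The \emph{contingent} of $\Sigma$ at $\xi\in\Sigma$ consists of the nonnegative multiples of all limits of $(\xi_i-\xi)/|\xi_i-\xi|$, where $\xi_i\in\Sigma\setminus\{\xi\}$ and $\xi_i\to\xi$. If it is a $d$-plane, $\xi$ is a \emph{tangent point}. We call $\xi\in\Sigma$ a \emph{double cone point} if there is an open ball $W$ such that
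\begin{equation}\label{e:cone}
\xi+tw\notin\Sigma\qquad\text{for all }w\in W\text{ and }0<|t|\leq1.
\end{equation}
\end{definition}

\begin{lemma}\label{l:cone}
If $\Sigma\subseteq\R^{d+1}$ is closed, then $\cH^d$-almost every double cone point of $\Sigma$ is a tangent point.
\end{lemma}

This is classical, being a special case of the theorem on contingents in \cite{Rog} and \cite[Chapter IX]{Saks}. A proof is included at the end of the section.

\begin{proof}[Proof of Theorem I]
After shrinking $B$ if necessary and rescaling, we may assume that $r=1<\diam\Sigma$. Every component $U$ of $\Sigma^c$ has $C$-holes, because $\partial U\subseteq\Sigma$ and one of any two balls in distinct components misses $U$. Let
\[
I=\bigcup_{k\geq1}\{(\xi,v)\in\Sigma\times\R^{d+1}:\ \xi+tv\notin\Sigma\text{ for }0<|t|\leq1/k\}.
\]
Thus $(\xi,v)\in I$ means that $v\neq0$ and $\xi$ is isolated in $\Sigma\cap(\xi+\R v)$. By \eqref{e:borel}, $I$ is Borel. Write $I_\xi\subseteq\R^{d+1}$ and $I^v\subseteq\Sigma$ for its sections, and consider the Borel set
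\[
P=\{\xi\in\Sigma:|I_\xi|>0\}.
\]

\emph{Every $\xi\in P$ is a double cone point.} A segment that misses $\Sigma$ stays in one component of $\Sigma^c$. Hence $I_\xi$ is the union of the countably many sets
\[
V=\bigcap_{0<t\leq1/k}\big(t^{-1}(U-\xi)\cap t^{-1}(\xi-U')\big),
\]
where $k\geq1$ and $U,U'$ are components of $\Sigma^c$. One of them has $|V|>0$. Since $|\partial V|=0$ by Lemma \ref{l:int}, this $V$ has nonempty interior, and any open ball $W\subseteq k^{-1}V$ satisfies \eqref{e:cone}.

\emph{The set $B\cap P$ is large.} Let $B_1,B_2\subseteq B$ be balls of radius $1/C$ in distinct components of $\Sigma^c$. For $v\neq0$, put $D_v=\pi_v(B_1)\cap\pi_v(B_2)$. By $\sigma$-finiteness, $\Sigma\cap\pi_v^{-1}(x)$ is countable for almost every $x\in D_v$. For such $x$, a segment of $\pi_v^{-1}(x)$ joining $B_1$ to $B_2$ meets $\Sigma$ in a nonempty countable compact set. By Baire's theorem this set has an isolated point. It is not an endpoint of the segment, so it belongs to $B\cap I^v$. Therefore
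\[
\cH^d(B\cap I^v)\geq\cH^d(D_v)\qquad\text{for all }v\neq0.
\]
On the other hand, Fubini's theorem applies to the $\sigma$-finite measure $\cH^d|_\Sigma$ and gives
\[
\int_{\R^{d+1}}\cH^d(I^v\setminus P)\,dv=\int_{\Sigma\setminus P}|I_\xi|\,d\cH^d(\xi)=0.
\]
So $\cH^d(B\cap P)\geq\cH^d(D_v)$ for almost every $v$. Letting such $v$ tend to the difference of the centers of $B_1$ and $B_2$, we get $\cH^d(B\cap P)\geq w_dC^{-d}$. By Lemma \ref{l:cone}, almost all of these points are tangent points.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cone}]
We may take $W$ in \eqref{e:cone} to have rational center and radius, so it suffices to treat the set $E$ of $\xi\in\Sigma$ satisfying \eqref{e:cone} for one fixed $W$, with $0\notin W$. This set is closed because $W$ is open. Rotate so that $W$ has center $(0,h)\in\R^d\times\R$ with $h>0$, and call its radius $h/L$. It also suffices to work in one open horizontal slab $O$ of thickness $h$. We have
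\[
|y-b|\leq L|x-a|\qquad\text{for }(a,b)\in E\cap O,\ (x,y)\in\Sigma\cap O,
\]
as otherwise \eqref{e:cone} fails with $t=(y-b)/h$ and $w=((x-a)/t,h)$. Thus $E\cap O$ is the graph of an $L$-Lipschitz function $f$ over a $\sigma$-compact set $G\subseteq\R^d$. Extend $f$ to an $L$-Lipschitz function on $\R^d$. The same inequality gives
\begin{equation}\label{e:near}
|y-f(x)|\leq2L\dist(x,G)\qquad\text{for }(x,y)\in\Sigma\cap O.
\end{equation}

Let $a\in G$ be a density point of $G$ at which $f$ is differentiable. This excludes a null subset of $G$, and hence an $\cH^d$-null subset of $E\cap O$. Density implies $\dist(x,G)=o(|x-a|)$, so by \eqref{e:near} the points $(x,y)\in\Sigma\cap O$ satisfy
\[
y=f(a)+Df(a)(x-a)+o(|x-a|).
\]
The contingent at $(a,f(a))$ is therefore contained in the graph of $Df(a)$. Conversely, given $u\in\R^d\setminus\{0\}$, there are $a_s\in G$ with $a_s=a+su+o(s)$ as $s\downarrow0$. The points $(a_s,f(a_s))\in\Sigma$ show that $(u,Df(a)u)$ lies in the contingent.
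\end{proof}

\section{Proof of Theorem II}

Both $B\cap\Omega$ and $B\setminus\Omega$ contain a ball of radius $\rho r/C$. Rescale and translate so that $r=6C/\rho$ and
\[
B(0,6)\subseteq B\cap\Omega,\qquad B(z,6)\subseteq B\setminus\Omega.
\]
Note that $12<|z|\leq2r$. Let $Q\subseteq B(z,1)$ be a cube of side $\ell=1/(d+1)$ centered at $z$. For $\xi\in S:=B\cap\partial\Omega$, set
\[
\lambda(\xi)=\frac{|\xi|+2}{|z|},\qquad
V_\xi=\{v\in\R^{d+1}:\ \xi-tv\in\Omega\text{ for }0<t\leq\lambda(\xi)\}.
\]
The set $V_\xi$ is an intersection of sets $t^{-1}(\xi-\Omega)$ with $t\leq\lambda(\xi)\leq (2r+2)/12\leq r$. These have $C$-holes, so $V_\xi$ has $2C$-holes by Lemma \ref{l:int}.

\emph{Choosing the direction.} Define $\ve\in(0,\ell)$ by $2(\ve/\ell)^\alpha Mr^d=w_d/2$, and let
\[
N_v=\{\xi\in S:\ v\in V_\xi\text{ but }B(v,\ve)\not\subseteq V_\xi\}.
\]
The set of pairs $(\xi,v)$ with $\xi\in N_v$ is a difference of two sets of the form \eqref{e:borel}, as one sees by writing $t=s\lambda(\xi)$ with $s\in(0,1]$. If $\xi\in N_v$, then $\dist(v,\partial V_\xi)\leq\ve$. By Fubini's theorem and Lemma \ref{l:por},
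\[
\frac1{|Q|}\int_Q\cH^d(N_v)\,dv\leq2(\ve/\ell)^\alpha\,\cH^d(S)\leq\frac{w_d}2.
\]
Fix $v\in Q$ with $\cH^d(N_v)\leq w_d/2$.

\emph{The big piece.} For $x\in v^\perp\cap B(0,1)$, we have $x\in\Omega$ and $x+v\in B(z,2)\subseteq\Omega^c$. Let $\xi=x+\tau v\in S$, with $0<\tau\leq1$, be the first point of $[x,x+v]$ outside $\Omega$. We claim that $v\in V_\xi$. Since $|\xi-\tau z|\leq2$,
\[
\tau\leq\lambda(\xi)\leq\tau+4/|z|.
\]
For $0<t\leq\tau$, the point $\xi-tv$ is in $\Omega$ by the choice of $\tau$. For $\tau<t\leq\lambda(\xi)$, it is in $\Omega$ because $|\xi-tv|\leq1+4|v|/|z|<6$. This proves the claim.

These first exit points project onto a unit disk, so those outside $N_v$ form a set $E$ with
\[
\cH^d(E)\geq w_d/2\qquad\text{and}\qquad B(v,\ve)\subseteq V_\xi\ \text{ for all }\xi\in E.
\]

\emph{The domain.} Rotate so that $v=(0,|v|)\in\R^d\times\R$. Each $\xi\in E$ is then of the form $(x_\xi,y_\xi)$ with $|x_\xi|\leq1$ and $y_\xi=\tau|v|\in(0,|v|]$. Put $L=|v|/\ve$ and
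\begin{gather*}
f(x)=\sup_{\xi\in E}\max\{0,\,y_\xi-L|x-x_\xi|\},\\
\Omega'=\{(x,y):\ |x|<2,\ -\sqrt{4-|x|^2}<y<f(x)\}.
\end{gather*}
The function $f$ is $L$-Lipschitz and vanishes for $|x|\geq1+\ve$, so $\Omega'$ is an $L$-Lipschitz domain. Since $f\leq|v|$, this domain lies in the convex hull of $B(0,2)\cup B(v,2)$, and hence in $B$.

To see that $\Omega'\subseteq\Omega$, take $(x,y)\in\Omega'$. If $y\leq0$, then $(x,y)\in B(0,2)\subseteq\Omega$. Otherwise $L|x-x_\xi|<y_\xi-y$ for some $\xi\in E$. Then $(x,y)=\xi-tw$, where
\[
t=\frac{y_\xi-y}{|v|}\in(0,\lambda(\xi)],\qquad |w-v|=\frac{|x-x_\xi|}{t}<\ve.
\]
Thus $w\in V_\xi$, and so $(x,y)\in\Omega$.

Every $\xi\in E$ lies in $\overline{\Omega'}$, since $0<y_\xi\leq f(x_\xi)$, but not in $\Omega'$, since $\xi\notin\Omega$. Hence $E\subseteq\partial\Omega'\cap\partial\Omega$, and $\cH^d(E)\geq w_d/2=\psi(\rho r)^d$. Finally, as $r=6C/\rho$ and $r\leq Mr^d$,
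\[
L\leq\frac{2r}{\ve}=\frac{2r}{\ell}\Big(\frac{4Mr^d}{w_d}\Big)^{1/\alpha}\leq A\Big(\frac M{\rho^d}\Big)^{1+1/\alpha}
\]
with $A=A(d,C)$. This completes the proof.\qed

\begin{remark}
The proof used only the two balls inside $B$, the bound on $\cH^d(S)$, and exterior corkscrews at radii up to $r$. If $B$ is centered on a Semmes surface $\Sigma$ and $r<\diam\Sigma$, all three are available, with $\rho=1$, for the component $\Omega$ of $\Sigma^c$ that contains one of the two balls. Since $E$ lies on the graph of $f$, we recover David's theorem.
\end{remark}

\begin{remark}\label{r:rho}
The constant $L$ must depend on $\rho$. Let $\Omega_j\subseteq B(0,1)\subseteq\R^2$ be the polygonal domains approximating a von Koch snowflake, with a common vertex at $0$, and let $\rho_j=1/\cH^1(\partial\Omega_j)$. For large $j$, the union of $\rho_j\Omega_j$ with a fixed distant open disk satisfies the hypotheses of Theorem II with $B=B(0,1)$, $M=1$, $\rho=\rho_j$, and $C$ independent of $j$. The boundary of a planar $L$-Lipschitz domain, $L\geq1$, is covered by three rotated $L$-Lipschitz graphs. So if $L$ and $\psi$ were both independent of $\rho$, then each $\partial\Omega_j$ would meet such a graph in length at least $\psi/3$. By the Arzel\`a--Ascoli theorem and the upper semicontinuity of Lebesgue measure under Hausdorff limits of compact sets, the snowflake curve would meet a Lipschitz graph in positive length. But that curve is purely unrectifiable.
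\end{remark}

\end{document}
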